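\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\allowdisplaybreaks
\begin{document}
\title[Small gaps]{Small gaps of integrable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the smallest gaps in the Laplace spectrum of a rectangle carrying a random real-analytic metric that depends on one coordinate. Multiplied by $N$, the smallest gaps among the first $N$ normalized eigenvalues converge to a Poisson process, and the $k$-th of them has the limiting density $x^{k-1}e^{-x}/(k-1)!$. Almost every individual surface also obeys Devroye's strong laws for minimal spacings, which no flat rectangle does.
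\end{abstract}
\maketitle

\section{Introduction}
The eigenvalues of a Laplacian are expected to behave like independent points when the geodesic flow is generic among integrable flows \cite{BT}, and like eigenvalues of a random matrix when it is chaotic \cite{BGS}. The smallest gaps test these conjectures at the finest possible scale. Among $N$ levels of unit mean spacing, the $k$-th smallest gap should have order $N^{-1/(\beta+1)}$ and, after rescaling, the limiting density
\begin{equation}\label{law}
\frac{\beta+1}{(k-1)!}\,x^{k(\beta+1)-1}e^{-x^{\beta+1}},
\end{equation}
where $\beta=0$ in the integrable case and $\beta=1,2,4$ in the chaotic case. We first recall what is known.

For random matrices, \eqref{law} is well understood. The case $\beta=2$ is due to Vinson \cite{V}, Soshnikov \cite{So} and Ben Arous--Bourgade \cite{BB}. Feng--Tian--Wei \cite{FTW} proved it for GOE, with quantum chaos as one of their motivations. For C$\beta$E it was proved by Feng--Wei \cite{FW} for integer $\beta$ and by Xu \cite{Xu} for all $\beta>0$. For Wigner matrices with smooth entries, see Bourgade \cite{B}.

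Much less is known for Laplacians. At the scale of the mean spacing, Poisson pair correlation holds for typical flat tori \cite{Sa,EMM,KMW}, and Sinai and Major \cite{Si,Ma} obtained Poisson limits in a lattice point model with a rough random boundary. The smallest gap was studied by Blomer--Bourgain--Radziwi\l\l--Rudnick \cite{BBRR}, who showed that it is $N^{-1+o(1)}$ for almost every rectangle. Blomer--Radziwi\l\l\ \cite{BR} counted the gaps of almost every flat torus down to the scale $N^{-1+\epsilon}$. However, \cite{BBRR} also shows that the finer Poisson predictions for the smallest gaps are false for every rectangle. To our knowledge, no published result establishes \eqref{law} for a Laplacian.

In this paper we prove \eqref{law} with $\beta=0$, together with the finer predictions, for a family of integrable surfaces which may be taken arbitrarily close to a flat rectangle. On $[0,1]\times[0,\pi]$, with coordinates $(u,y)$, consider the metric
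\begin{equation}\label{metric}
(t-u)\big(w(u)^2\,du^2+s^{-1}dy^2\big),\qquad s>0,\quad t>1,\quad w>0.
\end{equation}
Up to isometry, these are exactly the rectangles with a metric $\rho(x)(dx^2+dy^2)$ such that $\rho'$ does not vanish. Fix any positive real-analytic function $w_0$ on $[0,1]$, numbers $b\in(0,1)$ and $0<\varepsilon<\frac12(1-b)\min w_0$, and nondegenerate compact intervals $I\subset(0,\infty)$, $I'\subset(1,\infty)$. Put
\[
w(u)=w_0(u)+\varepsilon\sum_{j\geq0}\xi_jb^ju^j,
\]
and let $s,t,\xi_0,\xi_1,\dots$ be independent and uniform on $I,I',[-1,1],[-1,1],\dots$ respectively. We write $z=(s,t,\xi_0,\xi_1,\dots)$ and denote its law by $\PP$.

Let $\lambda_1\leq\lambda_2\leq\cdots$ be all the Dirichlet eigenvalues of \eqref{metric}, and let $\nu_i=\lambda_i\cdot\mathrm{Area}/4\pi$. By Weyl's law, $\nu_N/N\to1$. Define the point process
\[
\chi^{(N)}=\sum_{i=1}^{N-1}\delta_{N(\nu_{i+1}-\nu_i)} .
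\]

\begin{thm}\label{thm1}
As $N\to\infty$, $\chi^{(N)}$ converges in law to the Poisson point process on $\RR_+$ whose intensity is Lebesgue measure. The same holds under every law for $z$ that is absolutely continuous with respect to $\PP$.
\end{thm}

Let $d_k(N)$ be the $k$-th smallest of the gaps $\nu_{i+1}-\nu_i$, $i<N$. Theorem \ref{thm1} immediately gives

\begin{cor}
For every $k\geq1$ and every interval $A\subset\RR_+$,
\[
\lim_{N\to\infty}\PP(Nd_k(N)\in A)=\int_A\frac{x^{k-1}e^{-x}}{(k-1)!}\,dx.
\]
\end{cor}

Our estimates are strong enough to describe a single typical surface.

\begin{thm}\label{thm2}
(a) Let $k\geq1$ and let $\psi>0$ be nonincreasing. The probability that $Nd_k(N)\leq\psi(N)$ for infinitely many $N$ is $0$ if $\sum_N\psi(N)^k/N$ converges, and $1$ if it diverges.

(b) Almost surely, $\displaystyle\limsup_{N\to\infty}\frac{Nd_1(N)}{\log\log N}=1$.

(c) Almost surely, for every $x\geq0$,
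\[
\lim_{X\to\infty}\frac1{\log X}\sum_{2\leq N\leq X}\frac1N\,\mathbf 1\{Nd_1(N)>x\}=e^{-x}.
\]
\end{thm}

\subsection{Remarks}
Parts (a) and (b) are the laws that govern the minimal spacings of independent uniform points; see Devroye \cite{De}. They are the tests used in \cite{BBRR}. It is shown there that every flat rectangle violates the conclusion of (a) for $k=1$ or $k=2$. It is also shown that almost every flat rectangle has $Nd_1(N)\gg(\log N)^{0.086}$ infinitely often, contrary to (b). Both anomalies thus disappear under a typical analytic perturbation that preserves integrability. We use infinitely many parameters in an essential way, and we prove nothing about flat tori or chaotic surfaces.

The outline of the proof follows \cite{So,BB,FTW}: we pass from consecutive gaps to pairs, exclude small gaps that interact, and compute factorial moments. Averaging over the parameters of an integrable system is an idea of \cite{Si,Ma,Sa}. In place of the joint density used in \cite{FTW}, we use the fact that eigenvalues on different invariant tori respond to the parameters in linearly independent ways (Lemma \ref{indep}).

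There are two main difficulties. First, a single pair of eigenvalues decides the smallest gap, so a sparse set of eigenvalues cannot simply be discarded. We control the ranges where our semiclassical expansion fails by an exact change of variables (Lemma \ref{first}). Second, on a flat rectangle a small gap produces further ones when its quantum numbers are multiplied by a common factor. Here this still happens to leading order, and we have to show that the subprincipal term prevents it (Lemma \ref{multiple}).

Section \ref{pre} separates variables and gives a first moment bound. Section \ref{wkb} derives the quantization conditions, and Section \ref{tori} proves the linear independence. Section \ref{aux} introduces an auxiliary process, and Section \ref{ineq} estimates its correlations. Section \ref{adj} excludes adjacent small gaps. The theorems are proved in Sections \ref{pf1} and \ref{pf2}.

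\section{Preliminaries}\label{pre}
Constants $c,C>0$ may change from line to line. They are uniform for $s\in I$, $t\in I'$, $|\xi_j|\leq2$. For such parameters $w$ is holomorphic, bounded and bounded away from zero on a fixed complex neighborhood of $[0,1]$.

Put $x=\int_0^uw$ and $\ell=\int_0^1w$, and regard $u$ as a function of $x\in[0,\ell]$, so that $u'=1/w\geq c$. The eigenfunctions are $f(x)\sin(my)$ with $m\geq1$ and
\[
-f''+sm^2f=\lambda(t-u)f,\qquad f(0)=f(\ell)=0.
\]
For a \emph{mode} $p=(m,n)$, let $\lambda_p$ be the $n$-th eigenvalue of this problem and let $\nu_p=\lambda_p\cdot\mathrm{Area}/4\pi$. The min-max principle gives $\lambda_p\asymp m^2+n^2$ and
\begin{equation}\label{lip}
|\log\lambda_p(z)-\log\lambda_p(z')|\leq C\|z-z'\|_\infty .
\end{equation}
The same bound holds for $\nu_p$ and for the ordered eigenvalues $\nu_i$.

Let $U_n(\lambda)$ be the $n$-th Dirichlet eigenvalue of $-\lambda^{-1}\partial_x^2+u$. The derivative of $\lambda U_n(\lambda)$ is the mean of $u$ in the corresponding state. Hence
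\begin{equation}\label{exact}
t-1\leq\frac{d}{d\lambda}\,\lambda(t-U_n(\lambda))\leq t,\qquad \lambda_p(t-U_n(\lambda_p))=sm^2 .
\end{equation}
The number
\[
E_p=U_n(\lambda_p)=t-sm^2/\lambda_p\in(0,t)
\]
labels the invariant torus of the mode. If $E_p<1$, the geodesics turn back at $u=E_p$. If $E_p>1$, they reach both walls $u=0$ and $u=1$.

\begin{lem}\label{sep}
For $\lambda$ bounded away from $0$ and $U_n(\lambda)$ bounded, $U_{n+1}(\lambda)-U_n(\lambda)\geq c\lambda^{-1/2}$. Consequently $\lambda_{(m,n+1)}-\lambda_{(m,n)}\geq c\lambda_{(m,n)}^{1/2}$.
\end{lem}
\begin{proof}
We may assume $U_{n+1}-U_n\leq1$. Take a real combination $f$ of the two eigenfunctions with $\|f\|_2=1$ and $f'(0)=0$. Then $\|f'\|_2\leq C\sqrt\lambda$, and $h=-\lambda^{-1}f''+(u-U_n)f$ satisfies $\|h\|_2\leq U_{n+1}-U_n$. Integration by parts gives
\[
-2\int_0^\ell hf'\,dx=\lambda^{-1}f'(\ell)^2+\int_0^\ell u'f^2\,dx\geq c .
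\]
This proves the first claim. The second follows from \eqref{exact}.
\end{proof}

Call a pair of modes $(p,p')$ \emph{$\delta$-exceptional} if $|E_p-E_{p'}|\leq2\delta$, or if one of $E_p,E_{p'}$ is within $2\delta$ of $\{0,1,t\}$.

\begin{lem}\label{first}
Let $\eta>0$ be small and $X$ bounded away from $0$. The expected number of pairs $p\neq p'$ with $\lambda_p\in[X,2X]$ and $|\lambda_p-\lambda_{p'}|\leq\eta$ is at most $CX\eta$. If $\delta\geq X^{-1/4}$, the $\delta$-exceptional pairs contribute at most $C\sqrt\delta X\eta$.
\end{lem}
\begin{proof}
Fix $w$, and write $p=(m,n)$, $p'=(m',n')$. By Lemma \ref{sep}, $m\neq m'$. Change variables from $(s,t)$ to $(s,\lambda)$ with $\lambda=\lambda_p$. By \eqref{exact}, $|\partial t/\partial\lambda|\leq C/X$, and $|\lambda_{p'}-\lambda|\leq\eta$ implies
\[
\big|\lambda(U_n(\lambda)-U_{n'}(\lambda))+s(m^2-m'^2)\big|\leq C\eta .
\]
For fixed $\lambda$, this confines $s$ to an interval of length $C\eta/|m^2-m'^2|$. It also forces $0<|U_n-U_{n'}|\leq C|m^2-m'^2|/X$, which by Lemma \ref{sep} leaves at most $C|m^2-m'^2|/\sqrt X$ values of $n'$. So each triple $(m,m',n)$ contributes $O(\eta/\sqrt X)$, and there are $O(X^{3/2})$ triples. Integrating against $C\,d\lambda/X$ gives the first bound.

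For the second bound, the roles of $p$ and $p'$ can be exchanged, so there are three cases. If $E_p=U_n(\lambda)$ is within $2\delta$ of $0$ or $1$, then $n$ takes $O(\delta\sqrt X)$ values. If $E_p\geq t-2\delta$, then $m\leq C\sqrt{\delta X}$. If $|E_p-E_{p'}|\leq2\delta$, then $|m-m'|\leq C\sqrt{\delta X}$. In each case there are $O(\sqrt\delta X^{3/2})$ triples.
\end{proof}

In particular the spectrum is almost surely simple, and
\begin{equation}\label{low}
\PP(\nu_i\leq X\text{ and }\nu_{i+1}-\nu_i\leq\eta\text{ for some }i)\leq CX\eta .
\end{equation}

From now on $T$ is large, and
\begin{gather*}
\tau=\log\log T,\qquad\delta=e^{-\tau^2},\qquad\Delta_0=e^{-\sqrt{\log T}},\\
\sigma=2^{-\lceil0.01\log_2T\rceil}\asymp T^{-0.01},\qquad\gamma=\sigma^2 .
\end{gather*}
The letter $\Lambda$ stands for $\exp(C\tau^{10})$, where $C$ may change from line to line. Thus $\delta^{-1}\leq\Lambda=\Delta_0^{-o(1)}$ and $\Delta_0^{-1}=T^{o(1)}$. We write $\cR_\delta$ for the set of $E\in(0,t)$ at distance at least $\delta$ from $\{0,1,t\}$.

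\section{Quantization conditions}\label{wkb}
In this section we expand the eigenvalues and their derivatives in the parameters. Let $\kappa(E)=1/4$ for $E<1$ and $\kappa(E)=0$ for $E>1$, and put
\[
S_0(E)=\int_0^1w(u)(E-u)_+^{1/2}du,\qquad\Theta(E)=\int_0^{\min(E,1)}\frac{(t-u)w(u)}{\sqrt{E-u}}\,du .
\]
Note that $c\sqrt E\leq\Theta(E)\leq C$ on $(0,t)$. The first lemma is the classical Bohr--Sommerfeld rule, obtained by the Liouville--Green and Cherry transformations \cite{Ch,Ol}. We include the proof because we need uniformity.

\begin{lem}\label{BS}
There are functions $S_1,\dots,S_4$, analytic in $E\in(0,1)\cup(1,\infty)$ and in each $\xi_j$, with the following properties. The derivatives of $S_0,\dots,S_4$ of any fixed order are $O(\Lambda)$ on $\cR_{\delta/8}$. Put $\Phi(\lambda,E)=\sum_{j=0}^4\lambda^{1/2-j}S_j(E)$. If $\lambda\geq T^{1/4}$, $E\in\cR_{\delta/4}$ and
\[
|\Phi(\lambda,E)-\pi(n-\kappa(E))|\geq\Lambda\lambda^{-9/2},
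\]
then $E-U_n(\lambda)$ is nonzero and has the sign of $\Phi(\lambda,E)-\pi(n-\kappa(E))$.
\end{lem}
\begin{proof}
Let $h=\lambda^{-1/2}$. We construct $\varphi=\sum_{j=0}^4h^{2j}\varphi_j(x)$, and write $\{\varphi,x\}$ for its Schwarzian derivative.

For $E>1$, the functions $\varphi'^{-1/2}\sin(\varphi/h+\mathrm{const})$ solve $h^2f''=Vf$ with $V=-\varphi'^2-\frac{h^2}2\{\varphi,x\}$. Take $\varphi_0'=\sqrt{E-u}$ and $\varphi_j(0)=0$, and determine $\varphi_1',\dots,\varphi_4'$ successively, each by a division by $2\varphi_0'$, so that
\begin{equation}\label{V}
V=u-E+O(\Lambda h^{10}).
\end{equation}
Put $S_j=\varphi_j(\ell)$. The phase of the solutions increases across $[0,\ell]$ by $\Psi=\Phi(\lambda,E)$. With $Q=E-u$, the first step of the recursion gives
\begin{equation}\label{S1a}
S_1=\int_0^\ell\Big(\frac5{32}Q'^2Q^{-5/2}-\frac18Q''Q^{-3/2}\Big)dx .
\end{equation}

For $E<1$ and any solution $\mathsf A$ of Airy's equation, $\varphi'^{-1/2}\mathsf A(h^{-2/3}\varphi)$ solves $h^2f''=Vf$ with $V=\varphi\varphi'^2-\frac{h^2}2\{\varphi,x\}$. The equation $\varphi_0\varphi_0'^2=u-E$ has the solution
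\[
\varphi_0=(u-E)\Big(\frac32\int_0^1w(E+\theta(u-E))\,\theta^{1/2}d\theta\Big)^{2/3},
\]
and $\varphi_0'\geq c$. In the variable $\zeta=\varphi_0$, the higher equations read $\varphi_j+2\zeta\partial_\zeta\varphi_j=f_j$, with $f_j$ determined by the previous terms. They are solved by $\varphi_j=\frac12\int_0^1f_j(\theta\zeta)\theta^{-1/2}d\theta$. So all $\varphi_j$ are holomorphic and bounded for $(u,E)$ in a fixed neighborhood of $[0,1]^2$, and \eqref{V} holds.

Write $\mathrm{Ai}(-\zeta)=M\sin\vartheta$ and $\mathrm{Bi}(-\zeta)=M\cos\vartheta$ with $M>0$. The phase $\vartheta(\zeta)$ is increasing and is exponentially small at $-\infty$. At $+\infty$ it has the expansion $\frac\pi4+\frac23\zeta^{3/2}(1-\frac5{32}\zeta^{-3}+\cdots)$ in powers of $\zeta^{-3}$ (see \S 9.8 in \cite{DLMF}). Since $-\varphi(0),\varphi(\ell)\geq c\delta$, the total change of phase is
\[
\Psi=\vartheta(-h^{-2/3}\varphi(0))-\vartheta(-h^{-2/3}\varphi(\ell))=\frac\pi4+\sum_{j=0}^4h^{2j-1}S_j+O(\Lambda h^9).
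\]
This defines the $S_j$. In particular
\begin{equation}\label{S1b}
S_0=\frac23(-\varphi_0(0))^{3/2},\qquad S_1=-(-\varphi_0(0))^{1/2}\varphi_1(0)-\frac5{72S_0}.
\end{equation}

In both cases, Sturm's oscillation theorem shows that the $n$-th Dirichlet eigenvalue of $-h^2\partial_x^2+V$ has the sign of $\pi n-\Psi$. By \eqref{V} this eigenvalue is $U_n(\lambda)-E+O(\Lambda h^{10})$. Applying this at $E\pm\Lambda h^{10}$ in place of $E$ proves the lemma.
\end{proof}

For $a=(a_1,a_2)$ in the open quadrant, define $H(a)$ and $e(a)$ by
\[
\int_0^1w(u)\big(H(a)(t-u)-sa_1^2\big)_+^{1/2}du=\pi a_2,\qquad e(a)=t-\frac{sa_1^2}{H(a)} .
\]
Both depend on $z$. The function $H$ is homogeneous of degree two, and $e=e(a)$ is determined by
\[
\frac{a_2}{a_1}=\frac{\sqrt s\,S_0(e)}{\pi\sqrt{t-e}}.
\]
On $\cR_{\delta/4}$, this increasing correspondence between $e$ and the slope of $a$, as well as its inverse, has derivatives $O(\Lambda)$ of each fixed order, including those in the $\xi_j$. Finally put
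\[
F(E)=-\frac{2S_1(E)}{\Theta(E)},\qquad\Gamma_j(E)=-\frac{2\varepsilon b^j}{\Theta(E)}\int_0^1u^j(E-u)_+^{1/2}du .
\]
Implicit differentiation gives $\partial_{\xi_j}\log H(a)=\Gamma_j(e(a))$.

\begin{lem}\label{exp}
Suppose that all $|\xi_j|\leq3/2$, $\lambda_p\geq T^{1/3}$ and $E_p\in\cR_{\delta/2}$. Let $\hat p=(m,n-\kappa(E_p))$. Then $e(\hat p)=E_p+O(\Lambda/\lambda_p)$ and
\begin{align}
\lambda_p&=H(\hat p)+F(e(\hat p))+O(\Lambda/\lambda_p),\label{C0}\\
\partial_{\xi_j}\log\lambda_p&=\Gamma_j(e(\hat p))+O(\Lambda/\lambda_p).\label{C1}
\end{align}
\end{lem}
\begin{proof}
The function $\Phi_m(\lambda)=\Phi(\lambda,t-sm^2/\lambda)$ satisfies
\begin{equation}\label{dPhi}
\lambda\Phi_m'(\lambda)=\tfrac12\sqrt\lambda\,\Theta(t-sm^2/\lambda)+O(\Lambda\lambda^{-1/2}).
\end{equation}
By Lemma \ref{BS}, the equation $\Phi_m(\tilde\lambda)=\pi(n-\kappa)$ therefore has a solution $\tilde\lambda=\lambda_p+O(\Lambda\lambda_p^{-4})$. The implicit function theorem gives \eqref{C0} and \eqref{C1} for $\tilde\lambda$, and $\partial_{\xi_j}^2\tilde\lambda=O(\Lambda\lambda_p)$. This proves \eqref{C0} and the formula for $e(\hat p)$.

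To differentiate the remainder, note that $1/\lambda_p$ is an eigenvalue of the form $\int(t-u)wf^2du$ relative to $\int(w^{-1}f_u^2+sm^2wf^2)du$. These forms define a bounded holomorphic family of operators in $\xi_j$. By Lemma \ref{sep}, the eigenvalue is at distance at least $c\lambda_p^{-3/2}$ from the others. It is therefore holomorphic in a disc of radius $c\lambda_p^{-3/2}$, and Cauchy's estimate gives $\partial_{\xi_j}^2\lambda_p=O(\lambda_p^4)$. A difference quotient with step $\lambda_p^{-4}$ now gives $\partial_{\xi_j}(\lambda_p-\tilde\lambda)=O(\Lambda)$, which proves \eqref{C1}.
\end{proof}

We also need to know that the subprincipal term $F$ is far from constant.

\begin{lem}\label{sub}
For all $v\in\RR$ and $0<\eta<1$, the set of $E\in(0,1)\cup(1,t)$ with $|F(E)-v|\leq\eta$ is a union of at most $C$ intervals, of total length at most $C\eta^c$.
\end{lem}
\begin{proof}
On $[0,1]$, the functions $-\varphi_0(0)/E$ and $\Theta/\sqrt E$ are analytic and positive. By \eqref{S1b}, $E^2F$ is analytic on $[0,1]$ and nonzero at $0$. As $z$ varies and $v$ ranges over $[-\infty,\infty]$, the functions $E^2(F-v)/(1+|v|)$ form a compact family of holomorphic functions near $[0,1]$, and none of them vanishes identically. Hence at each point some derivative of order at most $C$ has modulus at least $c$. This bounds the number of zeros by $C$, and the measure of the set where the function is $O(\eta)$ by $C\eta^c$. The claim follows on $(0,1)$.

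For $E>1$ put $\zeta=\sqrt{E-1}$. Let $f$ be analytic on $[0,1]$ and $j$ odd. Expanding $f$ in powers of $E-u$ near $u=1$ shows that $\int_0^1f(u)(E-u)^{-j/2}du=f_1(E)+\zeta^{2-j}f_2(E)$, with $f_1,f_2$ analytic at $E=1$. Thus $\Theta$ is a positive analytic function of $\zeta\geq0$. By \eqref{S1a}, $\zeta^3S_1$ is analytic, with the value $5/(48w(1))$ at $\zeta=0$. The same argument now applies to $\zeta^3(F-v)/(1+|v|)$.
\end{proof}

\section{Independence of the invariant tori}\label{tori}
By \eqref{C1}, the vector $(\Gamma_j(E))_j$ describes how eigenvalues on the torus $E$ respond to the parameters. In this section we show that these vectors are quantitatively independent. For a signed measure $\omega$, let $\|\omega\|$ be the supremum of $\int\phi\,d\omega$ over $1$-Lipschitz functions with $|\phi|\leq1$.

\begin{lem}\label{indep}
There is an integer $D=O(\tau^{10})$ with the following property. Let $\omega$ be supported on $L\leq2\tau^2+2$ points of $\cR_{\delta/2}$, any three of which span an interval of length at least $\delta/2$. Then
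\[
\max_{j<D}\Big|\int\Gamma_j\,d\omega\Big|\geq\Lambda^{-1}\|\omega\|.
\]
\end{lem}
\begin{proof}
The factors $2\varepsilon b^j/\Theta$ cost at most $\Lambda$. So it suffices to put
\[
f(u)=\int(E-u)_+^{1/2}d\omega(E),\qquad M=\tau^{10},\qquad D=\lceil C_0M\rceil,
\]
and to derive a contradiction, for a large constant $C_0$, from
\begin{equation}\label{mom}
\|\omega\|=1,\qquad\Big|\int_0^1u^jf(u)\,du\Big|\leq e^{-C_0M}\quad(j<D).
\end{equation}
For $|\phi|\leq1$, the function $E\mapsto\int_0^1\phi(u)(E-u)_+^{1/2}du$ is bounded and Lipschitz on $[0,t]$. Hence $\|f\|_{L^1[0,1]}\leq C$.

Let $\varrho=1/(100\tau^2)$, and choose $u_*\in[1/3,2/3]$ at distance at least $4\varrho$ from the support of $\omega$. Let $\omega_+$ and $\omega_-$ be the parts of $\omega$ to the right and left of $u_*$. Near $u_*$, $f$ agrees with $f_+(u)=\int(E-u)^{1/2}d\omega_+$. This function is holomorphic and $O(1/\varrho)$ for $|u-u_*|\leq3\varrho$.

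We first show that $f_+$ is small. For complex $v$ with $|v-u_*|\leq\varrho/10$, let
\[
K(u)=e^{-M(u-v)^2}\,\frac{\sin(2M\varrho(u-v))}{\pi(u-v)} .
\]
For real $u$ with $|u-u_*|\geq\varrho$ we have $|K|\leq C\varrho^{-1}e^{-M\varrho^2/2}$. On $[u_*-\varrho,u_*+\varrho]$, split the sine into two exponentials. Move the two contours to the upper and lower halves of the boundary of the square with vertices $u_*\pm\varrho\pm i\varrho$. The respective exponential factors are at most $e^{-M\varrho^2/2}$ there, and the residue at $v$ gives
\[
\int_0^1fK\,du=f_+(v)+O(e^{-c\tau^6}).
\]
On the other hand, $K$ is entire and $|K|\leq e^{CM}$ for $|u|\leq3$. Its Taylor series and \eqref{mom} bound the integral by $e^{CM}(e^{-C_0M}+3^{-D})\leq e^{-M}$. Hence $|f_+(v)|\leq e^{-c\tau^6}$, and Cauchy's estimates at $u_*$ give
\begin{equation}\label{plus}
\Big|\int(E-u_*)^{1/2-j}d\omega_+(E)\Big|\leq e^{-c\tau^6}\qquad(j<L).
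\end{equation}

Let $\phi$ be $1$-Lipschitz with $|\phi|\leq1$. On the support of $\omega_+$, interpolate $\phi(E)(E-u_*)^{-1/2}$ by a polynomial in $(E-u_*)^{-1}$, using Newton's formula with ordered nodes. The first divided differences are $O(\delta^{-C})$. By the hypothesis on triples, each further order costs a factor $O(1/\delta)$. So the polynomial has degree less than $L$ and coefficients at most $e^{C\tau^4}$. By \eqref{plus}, $\|\omega_+\|\leq e^{-c\tau^6}$.

It follows that $\omega_+$ contributes $O(e^{-c\tau^6})$ to the moments in \eqref{mom}. For $E<1$ we have $\int_0^1u^j(E-u)_+^{1/2}du=\mathrm B(j+1,\frac32)E^{j+3/2}$. Therefore $|\int E^{j+3/2}d\omega_-|\leq e^{-c\tau^6}$ for $j<L$. Interpolating $\phi(E)E^{-3/2}$ by a polynomial in $E$ gives $\|\omega_-\|\leq e^{-c\tau^6}$. This contradicts $\|\omega\|=1$.
\end{proof}

\section{An auxiliary point process}\label{aux}
Divide the range of every coordinate of $z$ into $1/\sigma$ equal intervals. Let $\cF_T$ be the $\sigma$-field recording which interval each coordinate belongs to. These $\sigma$-fields increase with $T$ and generate the full $\sigma$-field.

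In Sections \ref{aux}--\ref{adj} we condition on $\cF_T$ and on all coordinates except $\xi_0,\dots,\xi_{D-1}$. The remaining coordinates are uniform on a cube $Q\subset\RR^D$ of side $2\sigma$. Let $z_0$ be its center, and write $\PP_Q,\EE_Q$ for the conditional law and expectation. Let $2Q$ and $Q^\pm$ be the concentric cubes dilated by $2$ and $1\pm\sqrt\sigma$.

Put $\nu_p^0=\nu_p(z_0)$. Call $p$ \emph{regular} if $T^{1/2}/4\leq\nu_p^0\leq4T$ and $E_p(z_0)\in\cR_\delta$. Its \emph{direction} $e_p$ is the value of $e(\hat p)$ at $z_0$. By \eqref{lip}, Lemma \ref{exp} applies to $p$ on all of $2Q$, and $E_p(z)=e_p+O(\sigma)$ there.

Let $\cA_0$ be the set of ordered pairs $\alpha=(p,p')$ of regular modes with $\frac12\leq\nu_{p'}^0/\nu_p^0\leq2$ and $|e_p-e_{p'}|\geq\delta$. Put
\[
T_\alpha=\nu_p^0,\qquad g_\alpha(z)=\log\frac{\lambda_{p'}(z)}{\lambda_p(z)},\qquad\hat\alpha=(\hat p,\hat p')\in\tfrac14\mathbb Z^4 .
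\]
Then $|\hat\alpha|^2\asymp T_\alpha$. We call $\beta=(q,q')\in\cA_0$
\begin{itemize}
\item \emph{resonant} if, for some $\alpha\in\cA_0$ with $T_\alpha\leq T_\beta$, the angle between $\hat\alpha$ and one of $(\hat q,\hat q')$, $(\hat q',\hat q)$ is nonzero and at most $|\hat\alpha|^{-1.99}$;
\item \emph{flat} if $|F(e_q)-F(e_{q'})|\leq\sqrt\sigma$, where $F$ is taken at $z_0$.
\end{itemize}
Let $\cA\subset\cA_0$ consist of the pairs that are neither resonant nor flat. Two pairs are \emph{adjacent} if a direction of one is within $\delta$ of a direction of the other.

By a rectangle we mean a product of two intervals of the form $(a_1,a_2]$. A set $B\subset\RR^2$ is \emph{admissible} if it is a union of at most $(\log T)^2$ rectangles contained in
\[
\{(\nu,v):\ T^{1/2}/2\leq\nu\leq2T,\ 0<v\leq4\tau^2/\nu\}.
\]
Fix such a set. Its area $\mu=|B|$ is at most $(\log T)^2$. We say that $\alpha$ \emph{occurs} if
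\[
g_\alpha(z)\in A_\alpha:=\{g:(T_\alpha,T_\alpha g)\in B\},
\]
and we let $Z(B)$ be the number of occurring pairs in $\cA$. We will compare the probability that $\alpha$ occurs with the weight
\[
m_z(\alpha)=\frac{|A_\alpha|}{2\gamma}\,\mathbf 1\{|g_\alpha(z)|\leq\gamma\}.
\]
Since $\gamma$ is much larger than the relative spacing of the eigenvalues, these weights can be summed for each fixed $z$.

\begin{lem}\label{mass}
For every $z\in2Q$,
\[
m_z(\cA)=\mu+O(\delta^{1/3}),\qquad m_z(\cA_0\setminus\cA)=O(T^{-c}),
\]
and the pairs adjacent to any given pair have total weight $O(\delta^{1/3})$.
\end{lem}
\begin{proof}
Let $\varpi$ be the measure on $(0,t)$ with density $\Theta(E)/(\mathrm{Area}\cdot\sqrt{s(t-E)})$, computed at $z_0$. Since $\mathrm{Area}=\pi s^{-1/2}\int_0^1(t-u)w\,du$, Fubini's theorem shows that $\varpi$ is a probability measure. Also $\varpi(J)\leq C|J|^{1/2}$ for every interval $J$. We claim that, for $T^{1/2}/3\leq\nu\leq3T$,
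\begin{equation}\label{count}
\#\Big\{p\text{ regular}:e_p\in J,\ \Big|\log\frac{\nu_p(z)}\nu\Big|\leq\gamma\Big\}=2\gamma\nu\big(\varpi(J\cap\cR_\delta)+O(T^{-c})\big).
\end{equation}
Let $\lambda=4\pi\nu/\mathrm{Area}$. For a mode in this window, the conditions on its direction say that $E=t-sm^2/\lambda$ lies in $J\cap\cR_\delta$, up to $O(\sigma)$ at the endpoints. For each such $m$, by \eqref{exact}, Lemma \ref{BS} and \eqref{dPhi}, the number of $n$ in the window is
\[
\frac{\Phi_m(\lambda e^\gamma)-\Phi_m(\lambda e^{-\gamma})}\pi+O(1)=\frac{\gamma\sqrt\lambda}\pi\big(\Theta(E)+O(T^{-c})\big).
\]
Summing over $m$, with $|dm/dE|=\frac12\sqrt{\lambda/(s(t-E))}$, gives \eqref{count}.

Let $l(\nu)$ be the length of the section of $B$ above $\nu$. For a fixed regular $p$, \eqref{count} shows that the weights of $(p,p')$, summed over regular $p'$ with $e_{p'}\in J$, add up to
\[
l(\nu_p^0)\big(\varpi(J\cap\cR_\delta)+O(T^{-c})\big).
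\]
Next apply \eqref{count} at $z_0$ to consecutive windows. The function $l$ is constant on all but $O((\log T)^2)$ of them, and each of the others contributes $O(\gamma\tau^2)$. Therefore
\[
\sum_{p\text{ regular},\ e_p\in J}l(\nu_p^0)=\mu\,\varpi(J\cap\cR_\delta)+O(T^{-c}).
\]
Since $\mu\sqrt\delta\leq\delta^{1/3}$, these two formulas give $m_z(\cA_0)=\mu+O(\delta^{1/3})$ and the bound for adjacent pairs. Together with Lemma \ref{sub}, they show that the flat pairs have weight $O(T^{-c})$.

It remains to treat the resonant pairs. We count the vectors $a'\in\frac14\mathbb Z^4$ with $|a'|\asymp R$ that make a nonzero angle $O(R_1^{-1.99})$ with some $a\in\frac14\mathbb Z^4$ with $|a|\asymp R_1$. Here $cT^{1/4}\leq R_1\leq CR$.

If $R_1\leq R^{0.72}$, we count the points in a tube around each ray $\RR_+a$. This gives at most
\[
CR_1^4\cdot R(1+RR_1^{-1.99})^3\leq C(R^{3.88}+R^4R_1^{-1.97})
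\]
vectors. If $R_1>R^{0.72}$, then $a\wedge a'$ is a nonzero element of $\frac1{16}\mathbb Z^6$ of norm $O(R^{0.29})$. So $a'$ lies in one of $O(R^{1.74})$ two-dimensional planes, and each plane contains $O(R^2)$ candidates.

Altogether there are at most $\Lambda R^4T^{-0.03}$ resonant pairs with $T_\beta\asymp R^2$. Each has weight at most $C\tau^2/(\gamma R^4)$. Summing over dyadic $R$ gives $O(\Lambda T^{-0.01})$.
\end{proof}

\section{Integral inequalities}\label{ineq}
The next lemma transfers probabilities from the scale $\gamma$ to arbitrarily small scales. It requires only first derivatives. Let $r\leq\tau^2+1$. Call a $C^1$ map $G:2Q\to\RR^r$ \emph{nondegenerate} if there is a constant matrix $\mathsf L$ such that $\|DG-\mathsf L\|\leq T^{-c}$ on $2Q$ and $|\mathsf L^{\mathsf T}a|\geq\Delta_0^2|a|$ for all $a\in\RR^r$.

\begin{lem}\label{smooth}
Let $G$ be nondegenerate, $\mathsf C=[-\gamma,\gamma]^r$, and $A\subset\mathsf C$ a Borel set. Then
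\[
(1-T^{-c})\frac{|A|}{|\mathsf C|}\PP_{Q^-}(G\in\mathsf C)\leq\PP_Q(G\in A)\leq(1+T^{-c})\frac{|A|}{|\mathsf C|}\PP_{Q^+}(G\in\mathsf C).
\]
\end{lem}
\begin{proof}
Let $\mathsf K$ be a right inverse of $\mathsf L$ with norm at most $\Delta_0^{-2}$. Foliate $\RR^D$ by the planes $\{z+\mathsf Ka:a\in\RR^r\}$. On the convex intersection of a leaf with $2Q$ we have $D_aG=\mathrm{Id}+O(T^{-c})$. So $G$ is injective there, with Jacobian $1+O(T^{-c})$.

Suppose a leaf contains a point of $Q$ where $G\in\mathsf C$. By the contraction principle, every value in $\mathsf C$ is attained on this leaf within distance $C\tau\gamma\Delta_0^{-2}<\sigma^{3/2}$ of that point, hence in $Q^+$. On this leaf, $\{G\in A\}\cap Q$ has measure at most $(1+T^{-c})|A|$, while $\{G\in\mathsf C\}\cap Q^+$ has measure at least $(1-T^{-c})|\mathsf C|$. Integrating over the leaves gives the upper bound, since $|Q^\pm|/|Q|=1+O(T^{-c})$. Likewise, on a leaf that meets $\{G\in\mathsf C\}\cap Q^-$, every value in $A$ is attained in $Q$. This gives the lower bound.
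\end{proof}

For $\alpha=(p,p')$ and $\beta=(q,q')$, let $\Delta(\alpha,\beta)$ be the smaller of
\[
\max(|e_p-e_q|,|e_{p'}-e_{q'}|)\quad\text{and}\quad\max(|e_p-e_{q'}|,|e_{p'}-e_q|).
\]
Put $\tilde g_\beta=g_\beta$ if the first is smaller, and $\tilde g_\beta=-g_\beta$ otherwise.

\begin{lem}\label{nondeg}
Let $\alpha_1,\dots,\alpha_r,\beta\in\cA_0$ with $r\leq\tau^2$. Suppose that the $2r$ directions of the $\alpha_i$ are at least $\delta/2$ apart. The following maps are nondegenerate:

(a) $(g_{\alpha_1},\dots,g_{\alpha_r})$;

(b) $(g_{\alpha_1},\dots,g_{\alpha_r},g_\beta)$, if $\Delta(\alpha_i,\beta)\geq\Delta_0$ for all $i$;

(c) $(g_{\alpha_1},\dots,g_{\alpha_r},(\tilde g_\beta-g_{\alpha_1})/\Delta)$, if $T_{\alpha_1}\leq T_\beta$ and $\Delta=\Delta(\alpha_1,\beta)$ satisfies $T_{\alpha_1}^{-0.999}\leq\Delta<\Delta_0$.
\end{lem}
\begin{proof}
For $\alpha=(p,p')$, let $\omega_\alpha$ be the unit mass at $e_{p'}$ minus the unit mass at $e_p$. Write $\Gamma\omega=(\int\Gamma_j\,d\omega)_{j<D}$, with $\Gamma_j$ taken at $z_0$. By \eqref{C1}, on $2Q$ we have $\nabla g_\alpha=\Gamma\omega_\alpha+O(\Lambda\sigma)$.

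In case (c), let $\omega'=(\pm\omega_\beta-\omega_{\alpha_1})/\Delta$, with the sign used for $\tilde g_\beta$. As a function of $(e_p,z)$, the quantity $\Gamma_j(e(\hat p))$ has mixed second derivatives $O(\Lambda)$. Hence
\[
\nabla(\tilde g_\beta-g_{\alpha_1})/\Delta=\Gamma\omega'+O\big(\Lambda\sigma+\Lambda/(\Delta T_{\alpha_1})\big)=\Gamma\omega'+O(T^{-c}).
\]
In case (b), let $\omega'=\omega_\beta$. Consider $\omega=\sum_ia_i\omega_{\alpha_i}+a'\omega'$, without the last term in case (a). Its support satisfies the hypothesis of Lemma \ref{indep}. It therefore suffices to bound every coefficient by $C\|\omega\|/\Delta_0$.

For a direction $e$ of some $\alpha_i$, let $\phi_e$ be the piecewise linear $1$-Lipschitz function equal to $\delta/8$ within distance $\delta/8$ of $e$, and to $0$ beyond distance $\delta/4$. Testing with these functions proves (a).

In case (c), the $\phi_e$ annihilate $\omega'$, so they again bound the $a_i$. One direction $e$ of $\alpha_1$ is at distance exactly $\Delta$ from the corresponding direction of $\beta$. Test with a $1$-Lipschitz function equal to $E-e$ for $|E-e|\leq\delta/8$ and to $0$ for $|E-e|\geq\delta/4$. This gives $|a'|\leq\|\omega\|$.

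In case (b), the $\phi_e$ give $|a_i|\leq8\|\omega\|/\delta+|a'|$, so we only need to bound $a'$. If some direction of $\beta$ is at distance at least $\Delta_0$ from all directions of the $\alpha_i$, a tent function gives $|a'|\leq\|\omega\|/\Delta_0$. Otherwise the two directions of $\beta$ are closer than $\Delta_0$ to two directions of the $\alpha_i$. By hypothesis these belong to different pairs, one of which we call $\alpha_1$. Testing with $\phi_e$ at the two directions of $\alpha_1$ bounds $|a_1|$ and one of $|a_1\pm a'|$ by $8\|\omega\|/\delta$.
\end{proof}

Let $X_r$ be the number of ordered $r$-tuples of occurring, pairwise non-adjacent pairs in $\cA$. Apply Lemma \ref{smooth} and Lemma \ref{nondeg}(a) with $A=\prod A_{\alpha_i}$. Up to factors $1\pm T^{-c}$, the expectation $\EE_QX_r$ lies between the averages over $Q^-$ and $Q^+$ of $\sum\prod_im_z(\alpha_i)$, where the sum runs over pairwise non-adjacent tuples. By Lemma \ref{mass},
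\begin{equation}\label{Xr}
\EE_QX_r=\mu^r+O\big(r^2(\mu+1)^r\delta^{1/3}\big)\qquad(1\leq r\leq\tau^2).
\end{equation}
In the same way,
\begin{equation}\label{removed}
\PP_Q(\text{some pair in }\cA_0\setminus\cA\text{ occurs})=O(T^{-c}).
\end{equation}

\section{No adjacent small gaps}\label{adj}
Let $X_r^*$ be the number of tuples counted by $X_r$ for which a further pair in $\cA$, adjacent to a member of the tuple, also occurs. The aim of this section is the following estimate.

\begin{lem}\label{star}
For $1\leq r\leq\tau^2$ we have $\EE_QX_r^*\leq Cr(\mu+1)^r\delta^{1/3}$.
\end{lem}

We first deal with the pairs that are too close for Lemma \ref{nondeg}.

\begin{lem}\label{multiple}
Let $\alpha\neq\beta$ be pairs in $\cA$ with $T_\alpha\leq T_\beta$ and $\Delta(\alpha,\beta)<T_\alpha^{-0.999}$. Then $\alpha$ and $\beta$ do not both occur at any $z\in Q$.
\end{lem}
\begin{proof}
Suppose that they do. Write $\alpha=(p,p')$, and name the modes $q,q'$ of $\beta$ so that $e_q$ is close to $e_p$. Then $\tilde g_\beta=\log(\lambda_{q'}/\lambda_q)$, and both $g_\alpha$ and $\tilde g_\beta$ are $O(\Lambda T_\alpha^{-2})$.

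By \eqref{C0}, $\log\lambda_p-2\log|\hat p|$ is a $\Lambda$-Lipschitz function of $e_p$, up to an error $O(\Lambda/T_\alpha)$. The same holds for the other three modes. Hence
\[
\frac{|\hat q'|}{|\hat q|}=\frac{|\hat p'|}{|\hat p|}\big(1+O(\Lambda T_\alpha^{-0.999})\big).
\]
So the angle between $\hat\alpha$ and $(\hat q,\hat q')$ is $O(\Lambda T_\alpha^{-0.999})$, which is less than $|\hat\alpha|^{-1.99}$. Since $\beta$ is not resonant, $(\hat q,\hat q')=\theta\hat\alpha$ for some $\theta\geq c$.

If $\theta=1$, then $\beta=(p',p)$. This is impossible because $g_\alpha$ and $g_\beta$ are both positive. So $\theta$ is a ratio of distinct integers with denominator $O(T_\alpha^{1/2})$, and $|\theta^{-2}-1|\geq cT_\alpha^{-1/2}$. By \eqref{C0}, $H(\hat p')=H(\hat p)+O(\Lambda)$. Using \eqref{C0} again and the homogeneity of $H$, we obtain
\[
\tilde g_\beta-g_\alpha=(\theta^{-2}-1)\,\frac{F(e(\hat p'))-F(e(\hat p))}{H(\hat p)}+O(\Lambda T_\alpha^{-2}).
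\]
Thus $F(e(\hat p'))-F(e(\hat p))=O(\Lambda T_\alpha^{-1/2})$ at $z$, and this difference is $O(\Lambda\sigma)$ at $z_0$. So $\alpha$ is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{star}]
We sum the probabilities that $\alpha_1,\dots,\alpha_r$ and the additional pair $\beta$ all occur. When $\Delta(\alpha_i,\beta)\geq\Delta_0$ for all $i$, Lemmas \ref{smooth} and \ref{nondeg}(b) bound this probability by $2\EE_{Q^+}[m_z(\beta)\prod_im_z(\alpha_i)]$. Since $\beta$ is adjacent to some $\alpha_i$, Lemma \ref{mass} bounds the sum of these terms by $Cr(\mu+1)^r\delta^{1/3}$.

In the remaining terms, $\beta$ is closer than $\Delta_0$ to some $\alpha_i$. At the cost of a factor $2r$, we relabel the two close pairs as $\alpha_1$ and $\beta$ with $T_{\alpha_1}\leq T_\beta$. The directions of $\alpha_1,\dots,\alpha_r$ are then still $\delta/2$ apart. By Lemma \ref{multiple}, we may assume $\Delta=\Delta(\alpha_1,\beta)\geq T_{\alpha_1}^{-0.999}$. For the map $G$ in Lemma \ref{nondeg}(c), our event has the form $\{G\in A\}$, where $A\subset[-\gamma,\gamma]^{r+1}$ has volume $\Delta^{-1}|A_\beta|\prod|A_{\alpha_i}|$. Its probability is at most
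\begin{equation}\label{close}
\EE_{Q^+}\Big[\prod_{i=1}^rm_z(\alpha_i)\cdot\frac{|A_\beta|}{\gamma\Delta}\,\mathbf 1\{|\tilde g_\beta-g_{\alpha_1}|\leq\gamma\Delta\}\Big].
\end{equation}

Fix $z$, $\alpha_1$, and the dyadic sizes of $\Delta$ and $R=\sqrt{T_\beta}$. Then $|A_\beta|\leq\Lambda R^{-4}$. We count the $\beta$ that contribute to \eqref{close}. One mode of $\beta$ lies in a sector of angle $\Lambda\Delta$, so it has at most $\Lambda R(R\Delta+1)$ values. Once it is chosen, the eigenvalue of the other mode $(m',n')$ is known to relative precision $O(\gamma\Delta)$, and its direction is known to precision $O(\Delta)$. This leaves at most $\Lambda(R\Delta+1)$ values of $m'$. By Lemma \ref{sep}, each of them allows at most $C(R\gamma\Delta+1)$ values of $n'$. The sum over these $\beta$ of the last two factors in \eqref{close} is therefore at most
\[
\Lambda\,\frac{(R\Delta+1)^2(R\gamma\Delta+1)}{R^3\gamma\Delta}\leq\Lambda\Big(\Delta^2+\frac1{\gamma R}\Big)\leq\Lambda\Delta_0^2 .
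\]
Here we used $\Delta\geq cR^{-2}$ and $R\geq cT^{1/4}$. There are $O((\log T)^2)$ dyadic sizes. Summing over the $\alpha_i$ by Lemma \ref{mass}, we find that the remaining terms contribute at most $r(\mu+1)^r\Lambda\Delta_0^2$, which is smaller than required.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}
We now return to the true gaps. Let
\[
\Xi=\sum_{i\geq1}\delta_{(\nu_i,\ \nu_{i+1}-\nu_i)},\qquad\cW_T=\{(\nu,v):T^{1/2}<\nu\leq T,\ 0<v\leq\tau^2/\nu\}.
\]
Both theorems follow from a quantitative Poisson approximation.

\begin{prop}\label{main}
Fix $j\geq0$ and let $T$ be large. If $B\subset\cW_T$ is a union of at most $\log T$ rectangles and $\mu=|B|\leq\tau^{3/2}$, then
\[
\EE\Big|\PP(\Xi(B)=j\mid\cF_T)-e^{-\mu}\frac{\mu^j}{j!}\Big|\leq e^{-\tau^2/4}.
\]
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{same}
\PP(\Xi(B)\neq Z(B))=O(\delta^{1/3}).
\end{equation}
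To an ordered pair of modes $\alpha=(p,p')$ attach the point $P_\alpha=(\nu_p,\nu_{p'}-\nu_p)$. For $\alpha\in\cA_0$ with $|g_\alpha|\leq\gamma$, the coordinates of $P_\alpha$ and $(T_\alpha,T_\alpha g_\alpha)$ agree up to factors $1+O(\sigma)$, by \eqref{lip}. Using dyadic rectangles, choose an admissible set $B^*$ containing all points whose coordinates are within factors $1\pm\sqrt\sigma$ of those of a point of $\cW_T$.

Outside an event of probability $O(\delta^{1/3})$, the following two statements hold.

(i) Every $\alpha$ with $P_\alpha\in\cW_T$ belongs to $\cA$. Indeed, if such a pair is not in $\cA_0$, it is $\delta$-exceptional. By Lemma \ref{first}, this happens with probability $O(\sqrt\delta\,\tau^2\log T)$. Pairs in $\cA_0\setminus\cA$ are excluded by \eqref{removed} for $B^*$.

(ii) No two such pairs are adjacent. This is Lemma \ref{star} for $B^*$ with $r=1$.

Suppose $P_\alpha\in\cW_T$ and a third eigenvalue lies between $\nu_p$ and $\nu_{p'}$. Then a second pair with first mode $p$ has its point in $\cW_T$, contrary to (ii). So under (i) and (ii), $\Xi(B)$ is the number of $\alpha\in\cA$ with $P_\alpha\in B$.

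Define $B^-\subset B\subset B^+$ by moving the endpoints of each rectangle inward or outward by factors $1\pm\sqrt\sigma$. Both $\Xi(B)$ and $Z(B)$ then lie between $Z(B^-)$ and $Z(B^+)$. Since $|B^+|-|B^-|=O(T^{-c})$, formula \eqref{Xr} with $r=1$ gives $\EE(Z(B^+)-Z(B^-))=O(\delta^{1/3})$. This proves \eqref{same}.

Now let $Y$ be the number of pairs counted by $Z(B)$ that are adjacent to no other such pair. Then $\PP_Q(Y\neq Z(B))\leq\EE_QX_1^*$. The falling factorial $(Y)_r=Y(Y-1)\cdots(Y-r+1)$ satisfies $X_r-X_r^*\leq(Y)_r\leq X_r$. By \eqref{Xr} and Lemma \ref{star},
\[
\EE_Q(Y)_r=\mu^r+O\big(r^2(\mu+1)^r\delta^{1/3}\big)\qquad(r\leq r_0:=\lfloor\tau^2\rfloor).
\]
The Bonferroni inequalities give
\[
\Big|\PP_Q(Y=j)-\sum_{r=j}^{r_0-1}\frac{(-1)^{r-j}\EE_Q(Y)_r}{j!\,(r-j)!}\Big|\leq\frac{\EE_Q(Y)_{r_0}}{j!\,(r_0-j)!}.
\]
Since $\mu\leq\tau^{3/2}$, the right side and the tail of the exponential series are both $O(e^{-\tau^2})$. The errors in the moments add up to at most $C\tau^4(\mu+1)^je^{\mu+1}\delta^{1/3}=o(e^{-\tau^2/4})$. Hence $\PP_Q(Z(B)=j)=e^{-\mu}\mu^j/j!+o(e^{-\tau^2/4})$, uniformly in the conditioning. Together with \eqref{same}, this proves the proposition.
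\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $A\subset\RR_+$ be a finite union of bounded intervals $(a_1,a_2]$, and let $0<\theta\leq2$. Apply Proposition \ref{main} with $T=2N$ and $B=(T^{1/2},\theta N]\times N^{-1}A$. The range $\nu\leq T^{1/2}$ is negligible by \eqref{low}. Hence $\Xi((0,\theta N]\times N^{-1}A)$ converges in law to a Poisson variable with mean $\theta|A|$.

This remains true under any law with a density with respect to $\PP$. Indeed, by martingale convergence, the density is an $L^1$ limit of bounded $\cF_{T'}$-measurable functions as $T'\to\infty$.

Since $\nu_N/N\to1$, we may let $\theta\to1$ from both sides. So $\chi^{(N)}(A)$ converges to a Poisson variable with mean $|A|$. The processes $\chi^{(N)}$ are therefore tight. Every limit point has Poisson counts with mean $|A|$ on finite unions of intervals $A$. By R\'enyi's theorem \cite{Re}, this property characterizes the Poisson process.
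\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}
\subsection{The zero-one law}
Suppose first that $\sum\psi(N)^k/N<\infty$. Let $T=2^j$ and $T/4\leq N\leq T/2$. For large $N$, the inequality $Nd_k(N)\leq\psi(N)$ forces $\Xi$ to have $k$ points in $(0,T]\times(0,4\psi(T/4)/T]$. By \eqref{low} and Proposition \ref{main}, this has probability
\[
O\big(T^{-1/2}+\psi(T/4)^k+e^{-\tau^2/4}\big).
\]
This is summable in $j$, since $\tau\sim\log j$. The Borel--Cantelli lemma applies.

Now suppose that the series diverges. Let $J_i=2^i$ and $T_i=2^{2J_i}$. Two applications of Cauchy's condensation test give $\sum_iJ_i\psi(4T_i)^k=\infty$. For a small constant $c_k>0$, put
\[
b_i=\min\big(\psi(4T_i)/8,\ (c_k/J_i)^{1/k}\big).
\]
Then $\sum_iJ_ib_i^k=\infty$. We keep only those $i$ with $J_ib_i^k\geq i^{-2}$ that lie in one residue class modulo $9$. The class is chosen so that the sum still diverges.

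For $J_i\leq j<2J_i$, the rectangles $B_j=(2^j,2^{j+1}]\times(0,b_i2^{-j}]$ are disjoint, have area $b_i$, and lie in $\cW_{T_i}$. Let $\mathcal E_i$ be the event that $\Xi(B_j)\geq k$ for one of them. If this holds for both $j$ and $j'\neq j$, then $\Xi(B_j\cup B_{j'})\geq2k$. By inclusion--exclusion and Proposition \ref{main},
\[
\PP(\mathcal E_i\mid\cF_{T_i})\geq J_ie^{-b_i}\frac{b_i^k}{k!}-J_i^2(2b_i)^{2k}-Y_i\geq cJ_ib_i^k-Y_i,
\]
where $Y_i\geq0$ and $\EE Y_i\leq C4^ie^{-ci^2}$. So these conditional probabilities almost surely have a divergent sum.

The event $\mathcal E_i'=\{\PP(\mathcal E_i\mid\cF_{T_{i+9}})>0\}$ belongs to $\cF_{T_{i+9}}$ and contains $\mathcal E_i$ up to a null set. By L\'evy's conditional Borel--Cantelli lemma, almost surely infinitely many $\mathcal E_i'$ occur.

Since $T_{i+9}=T_i^{512}$, almost every $z\in\mathcal E_i'$ is within $O(T_i^{-5})$ of a point of $\mathcal E_i$. By \eqref{lip}, for some $j\in[J_i,2J_i)$ the spectrum at $z$ has $k$ gaps of size at most $2b_i2^{-j}$ below height $3\cdot2^j$. For large $i$ and $N=2^{j+2}$, Weyl's law gives $Nd_k(N)\leq8b_i\leq\psi(N)$. This proves (a).

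\subsection{The iterated logarithm and the logarithmic average}
Let
\[
M(X)=X\min\{\nu_{i+1}-\nu_i:\nu_i\leq X\}.
\]
Since $\nu_N/N\to1$ and $M(X)/X$ is nonincreasing, it suffices to prove (b) and (c) with $M(X)$ in place of $Nd_1(N)$, and with an integral against $dX/X$ in place of the sum.

Let $T^{3/4}\leq X\leq X'\leq T$ and $0<x\leq2\tau$. Apply Proposition \ref{main} with $j=0$ to the union of $(T^{1/2},X]\times(0,x/X]$ and $(T^{1/2},X']\times(0,x/X']$, and use \eqref{low}. We obtain
\begin{equation}\label{two}
\PP(M(X)>x,\ M(X')>x)=e^{-2x+xX/X'}+O(e^{-\tau^2/4}).
\end{equation}

Fix $0<\epsilon<1/3$. For $X=X'=T=(1+\epsilon)^j$ and $x=(1+\epsilon)\tau$, the probabilities \eqref{two} are summable in $j$. Hence $\limsup M(X)/\log\log X\leq(1+\epsilon)^2$ almost surely.

For the lower bound, take $x=(1-\epsilon)\tau$ and $X_j=T^{3/4}(\log T)^j$ for $0\leq j\leq\log T/(4\tau)$. Let $W$ be the number of $j$ with $M(X_j)>x$. By \eqref{two},
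\[
\EE W\sim\frac{(\log T)^\epsilon}{4\tau}\to\infty,\qquad\EE W^2\sim(\EE W)^2 .
\]
So $\PP(W\geq1)\to1$ as $T\to\infty$. It follows that $\limsup M(X)/\log\log X\geq1-\epsilon$ almost surely. This proves (b).

Finally, fix $x>0$ and let $T_j=\exp((1+\epsilon)^j)$, so that $T_{j-1}\geq T_j^{3/4}$. Consider the average of $\mathbf 1\{M(X)>x\}$ over $[T_{j-1},T_j]$ with respect to $dX/X$. By \eqref{two}, its mean tends to $e^{-x}$ and its variance is $O(1/\log T_j+e^{-cj^2})$, with constants depending on $x$ and $\epsilon$. The variances are summable, so these averages tend to $e^{-x}$ almost surely. Adding up the blocks and letting $\epsilon\to0$ proves the limit for this $x$. Monotonicity in $x$ then gives it for all $x$ simultaneously. This proves (c). \qed

\end{document}
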